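\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\poly}{\mathrm{poly}}

\title{Piercing Boxes by Points:\\ Trading Running Time against Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\B$ be a set of $n$ axis-aligned boxes in $\R^d$ with piercing number $p$. For every $\delta\in(0,d]$ we give a randomized piercing algorithm with expected running time $(n+p^{1+\delta})\log^{O(d^2)}n$ whose approximation ratio, for large $p$, is
\[
O\bigl((1+1/\delta)^{d-2}\,d\log d\,\log\log p\bigr).
\]
Taking $\delta$ to be a small multiple of $d$ improves both the ratio $O(d^2\log\log p)$ and the exponent $d/2$ in the running time of Agarwal, Har-Peled, Raychaudhury and Sintos. Taking $\delta$ constant improves the factor $d^{O(d)}$ of Bhore and Chan to $2^{O(d)}$.

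Under the randomized Satisfiability Hypothesis, this trade-off is nearly optimal among algorithms whose running time hides a factor of at most $2^{\poly(d)}$. In particular, no such algorithm combines near-linear time with ratio $\poly(d)\log\log p$. We also determine the dependency on $d$ of the size of weak $\eps$-nets for boxes, as $\eps\to0$, up to a factor $O(\log d)$.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement.}
A \emph{box} is a product of $d\ge2$ closed intervals. A point set \emph{pierces} a family $\B$ of $n$ boxes if it meets each of them. The least size $p$ of such a set is the \emph{piercing number}. Computing $p$ is NP-hard already for $d=2$ \cite{FPT}. We ask how the approximation ratio must grow with $d$ when the running time is limited.

\paragraph{Related work.}
Nielsen \cite{Nie} gave a near-linear algorithm with ratio of order $\log^{d-1}p$. The $\eps$-nets of Aronov, Ezra and Sharir \cite{AES} and the weak $\eps$-nets of Ezra \cite{Ezr} give a ratio of order $\log\log p$ in polynomial time for each fixed $d$.

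Our starting point is the work of Agarwal, Har-Peled, Raychaudhury and Sintos \cite{AHRS}. Their main theorem gives ratio $O(d^2\log\log p)$ in expected time $O_d(n^{d/2}\log^{2d+3}n)$. They also obtain ratio $O(d^22^{4d}\log\log p)$ in time $O_d(n^{\log d+1})$, and ratio $O(d^3\log\log p)$ in near-linear time when $p\le n^{1/(d-1)}$. Bhore and Chan \cite{BC} achieve time $O_d(n^{1+\delta})$ for every constant $\delta>0$, with ratio $d^{O(d)}\log\log p$. Their algorithm, unlike ours, is deterministic and supports updates. Agarwal et al.\ ask whether near-linear time and ratio $\poly(d)\log\log p$ can be had together, and they suspect not.

For $d=2$, Govindarajan and Sreesankar \cite{GS} recently obtained a constant ratio, building on Zerbib \cite{Zer} and on Rao, Eom and Kim \cite{REK}. Our interest is in $d\ge3$.

\paragraph{Dependency on dimension.}
The constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $d$ or $\delta$ unless a subscript says so. Logarithms are binary, $[m]=\{1,\dots,m\}$, and $n\ge4$.

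\paragraph{Our results.}

\subparagraph{(A) Smaller weak $\eps$-nets.}
We construct weak $\eps$-nets for boxes of size $O(\frac{d\log d}{\eps}\log(d\log\frac2\eps))$ (Theorem~\ref{thm:net}). The bound in \cite{AHRS} is $O(\frac{d^2}{\eps}\log\log\frac d\eps)$. We also show that $\Omega(\frac d\eps\log\log\frac1\eps)$ points can be necessary (Theorem~\ref{thm:netlower}).

\subparagraph{(B) A trade-off between time and ratio.}
Let $0<\delta\le d$ and $K=(1+1/\delta)^{d-2}$. Our main result, Theorem~\ref{thm:main}, is an algorithm with
\[
\text{ratio } O\bigl(K\,d\log d\cdot\log(d\log(2Kp))\bigr)
\quad\text{and expected time } (n+p^{1+\delta})\log^{O(d^2)}n .
\]
The last factor of the ratio is $O(\log\log p)$ once $p\ge\max(2^d,K)$. The table compares special cases for $d\ge3$, omitting polylogarithmic factors from the running times. Here $\eta\in(0,1]$ and $a\in[1/d,1)$ are arbitrary.

\begin{center}
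\begin{tabular}{|l|l|l|l|}
\hline
Time & Ratio divided by $\log\log p$ & Condition & Source\\ \hline
$n^{d/2}$ & $O(d^2)$ & & \cite{AHRS}\\
$n^{1+\eta(d-2)}$ & $O(e^{1/\eta}d\log d)$ & & $\delta=\eta(d-2)$\\ \hline
$n^{\log d+1}$ & $O(2^{4d}d^2)$ & & \cite{AHRS}\\
$n^{16/15}$ & $d^{O(d)}$ & & \cite{BC}\\
$n^{16/15}$ & $O(2^{4d}d\log d)$ & & $\delta=1/15$\\ \hline
$n$ & $O(d^3)$ & $p\le n^{1/(d-1)}$ & \cite{AHRS}\\
$n$ & $O(d\log d)$ & $p\le n^{1/(d-1)}$ & $\delta=d-2$\\
$n$ & $O((1-a)^{2-d}d\log d)$ & $p\le n^a$ & $\delta=1/a-1$\\ \hline
\end{tabular}
\end{center}

\subparagraph{(C) A nearly matching lower bound.}
For $0\le\alpha<1$ and $\beta=1-\alpha$, the choice $\delta=d^\alpha$ gives time $2^{\poly(d)}n^{O(d^\alpha)}$ and ratio $2^{O(d^\beta)}\log\log p$. Under the randomized Satisfiability Hypothesis, no algorithm achieves such bounds with $\alpha+\beta<1$ (Theorem~\ref{thm:hard}). This gives a conditional negative answer to the question of \cite{AHRS}, for algorithms that take $d$ as input and hide a factor of at most $2^{\poly(d)}$ in their running time.

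\paragraph{Paper organization.}
Sections~\ref{sec:net}, \ref{sec:alg} and~\ref{sec:hard} prove (A), (B) and (C), respectively. Section~\ref{sec:end} lists what remains open.

\section{Weak $\eps$-nets for boxes}\label{sec:net}

Let $Q$ be a finite nonempty multiset in $\R^d$, let $\eps\in(0,1]$, and put $T=\lceil\eps|Q|\rceil$ and $F=|Q|/T\le1/\eps$. A box is \emph{heavy} if it contains at least $T$ points of $Q$. A \emph{weak $\eps$-net} is a subset of $\R^d$ that pierces all heavy boxes.

As in \cite{AHRS}, we enclose each heavy box in a frame whose center it contains. That construction uses sample points and centers of frames. We also use hybrids, in which only some coordinates of a sample point are moved to those of a center. This greatly reduces the number of events needed for each frame.

\subsection{Frames and perturbed samples}

On each axis, sort $Q$ and call the coordinates of ranks $T,2T,\dots$ \emph{marks}. Each of the $d$ intervals defining a heavy box contains a mark. Store the distinct marks of each axis in a binary search tree with at most $h=\lfloor\log F\rfloor+1$ levels. Each node has an open \emph{range}: the range of the root is $\R$, and the mark of a node splits its range into those of its children. The ranges on one level are disjoint.

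For a heavy box $b=\prod_i b_i$, descend the $i$th tree to the first node whose mark lies in $b_i$. Its range $J_i$ contains $b_i$. We call $J=\prod_iJ_i$ the \emph{frame} of $b$. The $d$ marks form the \emph{center} of $J$, which lies in $b$. A point lies in at most $h^d$ products of ranges, so there are at most $h^dF$ frames of heavy boxes.

A \emph{perturbed sample} is drawn as follows. Choose $x\in Q$ uniformly. Select each coordinate independently with probability $1/d$. For each selected $i$, choose a level in $[h]$ uniformly, and replace $x_i$ by the mark of the node on that level whose range contains $x_i$, if there is one.

\subsection{Guessing half of a box}

Let $X$ be a finite set with $D\ge2$ linear orders, and let $g\ge D$ be an integer. For $t\in[D]$ let $P_t$ be a prefix of the $t$th order, and put $B=X\setminus\bigcup_tP_t$. Call $(P_1,\dots,P_D)$ \emph{tame} if $B\ne\emptyset$ and, for every $j\in[D]$, at most $g^j|B|$ elements of $X$ lie in $j$ or fewer of the prefixes. The next proof shrinks a superset of $B$ step by step, in the spirit of Kleitman and Winston \cite{KW}.

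\begin{lemma}\label{lem:guess}
There is a random set $C\subseteq X$, whose distribution depends only on $X$, the orders and $g$, such that for every tame tuple
\[
\Pr\bigl[C\subseteq B\text{ and }|C|\ge|B|/2\bigr]\ge g^{-O(D\log D)}.
\]
\end{lemma}

\begin{proof}
Start with $C=X$ and run phases $j=D-1,\dots,1$, each consisting of $\lceil4\ln g\rceil$ rounds. At the start of a round of phase $j$, put $r=\lceil3D/j\rceil$ and $z=\lceil|C|/(8r)\rceil$. Choose $t_1,\dots,t_r\in[D]$ independently and uniformly. Choose $(n_1,\dots,n_r)$ uniformly among the $\binom{9r}{r}\le2^{9r}$ nonnegative integer vectors with sum at most $8r$. For $i=1,\dots,r$, delete the first $n_iz$ remaining elements of $C$ in order $t_i$, or all of them if fewer remain.

Fix a tame tuple. A round \emph{succeeds} if it deletes no element of $B$, and either it starts with $|C|\le2g^j|B|$ or it deletes at least a quarter of $C$. We claim that this has probability at least $2^{-9r-1}$, whatever happened before.

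If $|C|\le2g^j|B|$, the zero vector succeeds. Otherwise, by tameness, at least half of the elements of $C$ lie in more than $j$ prefixes. Each of these avoids $U=\bigcup_iP_{t_i}$ with probability at most $(1-j/D)^r<1/8$. By Markov's inequality, $|U\cap C|\ge3|C|/8$ with probability at least $1/2$. In that case consider the vector in which $n_i$ is the number of elements of $P_{t_i}$ remaining before step $i$, divided by $z$ and rounded down. Its sum is at most $|C|/z\le8r$. It deletes only elements of $U$, and it leaves at most $r(z-1)\le|C|/8$ of them. This proves the claim.

Hence all rounds succeed with probability at least
\[
2^{-O(\log g)\sum_{j<D}D/j}=g^{-O(D\log D)}.
\]
Suppose they do. Initially $|C|\le g^D|B|$, and $(3/4)^{4\ln g}\le1/g$. By induction, $|C|\le2g^j|B|$ after phase $j$. So we end with $B\subseteq C$ and $|C|\le2g|B|$.

Finally, put $u=4gD$ and $z=\lceil|C|/u\rceil$. Choose $n_1,\dots,n_D\in\{0,\dots,u\}$ independently and uniformly, and delete simultaneously, for all $t$, the first $n_tz$ elements of $C$ in order $t$. With probability $(u+1)^{-D}=g^{-O(D)}$ we have $n_t=\lceil|P_t\cap C|/z\rceil$ for all $t$. Then all of $C\setminus B$ is deleted, together with at most $D(z-1)\le|B|/2$ elements of $B$.
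\end{proof}

\subsection{Putting it together}

\begin{lemma}\label{lem:frame}
There is $s=O(Fd\log d\,\log(dh))$ such that, for every frame $J$, a set of $s$ independent perturbed samples pierces all heavy boxes with frame $J$ with probability at least $1-h^{-d}$.
\end{lemma}

\begin{proof}
Put $a=dh$ and $X=Q\cap J$. Order $X$ increasingly and decreasingly by each coordinate, breaking ties arbitrarily. This gives $D=2d$ orders. For a heavy box $b$ with frame $J$ and $I\subseteq[d]$, let $b^I$ be obtained from $b$ by replacing $b_i$ with $J_i$ for all $i\in I$.

Choose $I=I(b)$ to maximize $a^{-|I|}|Q\cap b^I|$, and put $B=Q\cap b^I$. Comparing $I$ with $\emptyset$ and with its supersets gives
\[
|B|\ge Ta^{|I|},\qquad |Q\cap b^{I\cup I'}|\le a^{|I'|}|B|\quad\text{for all }I'\subseteq[d]\setminus I.
\]
The set $B$ is obtained from $X$ by removing one prefix of each order: for $i\notin I$, the points below $b_i$ and the points above $b_i$, and for $i\in I$, empty prefixes. A point in at most $j$ prefixes lies in $b^{I\cup I'}$ for one of the at most $d^j$ sets $I'\subseteq[d]\setminus I$ of size $\min(j,d-|I|)$. So the tuple of prefixes is tame for $g=da$.

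Now draw a pair $(I,C)$, where $I\subseteq[d]$ is uniform and $C$ is drawn independently by Lemma~\ref{lem:guess}. Call the pair \emph{large} if $|C|\ge Ta^{|I|}/2$. We have shown that, for every heavy $b$ with frame $J$,
\begin{equation}\label{eq:rho}
\Pr\bigl[(I,C)\text{ is large and }C\subseteq b^I\bigr]\ge\rho,
\qquad\text{where }\rho=(dh)^{-O(d\log d)}.
\end{equation}

A perturbed sample \emph{realizes} $(I,C)$ if its original point is in $C$, its set of selected coordinates is $I$, and the level chosen for each $i\in I$ is that of $J_i$. Such a sample pierces every box $b$ with frame $J$ and $C\subseteq b^I$. A fixed large pair is realized with probability at least
\[
\frac{|C|}{|Q|}\,a^{-|I|}(1-1/d)^d\ge\frac1{8F}.
\]

Let $\varphi$ be the probability, conditioned on the $s$ samples, that the independently drawn pair $(I,C)$ is large and is realized by no sample. Then $\mathbb{E}\varphi\le e^{-s/(8F)}$. If a heavy box with frame $J$ is unpierced, then $\varphi\ge\rho$ by \eqref{eq:rho}. Markov's inequality gives the lemma with $s=\lceil8F\ln(h^d/\rho)\rceil$. (A similar comparison with a random witness is used in \cite{REK,Zer}.)
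\end{proof}

\begin{theorem}\label{thm:net}
Every finite multiset $Q\subset\R^d$ has a weak $\eps$-net for boxes of size
\[
O\Bigl(\frac{d\log d}{\eps}\,\log\bigl(d\log\tfrac2\eps\bigr)\Bigr).
\]
Given $n$ heavy boxes, a set of this size that pierces them can be computed in expected time $(n+|Q|)\log^{O(d^2)}(n+|Q|)$.
\end{theorem}

\begin{proof}
Take $s$ perturbed samples, and add the center of each frame that has an unpierced heavy box. By Lemma~\ref{lem:frame}, the expected number of centers is at most $h^dF\cdot h^{-d}=F$. For the algorithm, find the unpierced input boxes with a range tree on the samples, and find their frames by descending the search trees. Start over if there are more than $2F$ distinct frames, which has probability at most $1/2$.
\end{proof}

\subsection{A factor of $d$ is necessary}

This subsection is not needed for the algorithm. We begin with a planar random construction, exposed level by level as in Pach and Tardos \cite{PT}. We then gain a factor of $d$ by taking unions. Finally, we make points outside the construction useless.

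\begin{theorem}\label{thm:netlower}
For every $d\ge7$ there are arbitrarily small $\eps>0$ and finite sets in $\R^d$ for which every weak $\eps$-net for boxes has size $\Omega(\frac d\eps\log\log\frac1\eps)$.
\end{theorem}

\begin{proof}
Let $q$ be the largest even integer with $2q+3\le d$. Take any integer $r\ge q$, and put $M=2^{r+5}$ and $L=rM$.

\emph{Step 1: a planar set.} Take a set $Z_0$ of $\nu=rM^L$ tokens, with $r$ tokens at each address in $[M]^L$. At level $j=1,\dots,L$, group the tokens into \emph{blocks} according to their current address with digit $j$ ignored. Within each block, reassign digit $j$ uniformly at random, subject to giving each value to exactly $r$ tokens. The resulting $M$ classes are the \emph{atoms} of the block. There are $LM^{L-1}=\nu$ blocks in total, each with $rM$ tokens.

Place a token at $(x,y)\in[M^L]^2$, where $x$ is the lexicographic rank of its final address and $y$ is that of its reversed initial address. Its block at level $j$ is determined by the first $j-1$ final digits and the last $L-j$ initial digits. Thus the blocks of one level are cut out by disjoint rectangles, and each atom is cut out of its block by an $x$-interval.

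For $S\subseteq Z_0$, call a block \emph{lucky} if it has at most $rM/4$ tokens of $S$ and yet $S$ meets all its atoms. Fix $S$ and process the blocks level by level. In a block with at most $rM/4$ tokens of $S$, draw the first $M/4$ atoms token by token. Each draw avoids $S$ with conditional probability at least $1/2$. So, given the past, a block is lucky with probability at most $(1-2^{-r})^{M/4}\le e^{-8}$. The probability that some $S$ has $\nu/4$ or more lucky blocks is therefore at most $2^\nu2^\nu e^{-2\nu}<1$. Fix an outcome in which no $S$ does.

\emph{Step 2: unions.} Form $Z\subset\R^{2q+2}$ from $q$ copies of $Z_0$. Copy $i$ of $(x,y)$ has coordinates $(x,y)$ followed by $q$ pairs. The $i$th pair is $(x,M^L+1-x)$, and the others are $(0,0)$.

Choose a block, $q/2$ indices in $[q]$, and for each chosen index $i$ an atom of the block, with $x$-interval $[\alpha_i,\beta_i]$. Define a box by taking the rectangle of the block in the first two coordinates, $[0,\beta_i]\times[0,M^L+1-\alpha_i]$ in each chosen pair, and $\{(0,0)\}$ in the other pairs. This box meets $Z$ exactly in copy $i$ of the $i$th atom, for the chosen $i$, so it contains $qr/2$ points. Let $\mathcal{R}$ be the family of all these boxes. It has two properties.

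\begin{enumerate}
\item[(i)] No $S\subseteq Z$ with $|S|\le|Z|/16$ pierces $\mathcal R$. Indeed, among the $q\nu$ copies of blocks, at most a quarter contain more than $rM/4$ points of $S$, and at most a quarter are lucky. So some block has an atom missed by $S$ in each of $q/2$ copies.
\item[(ii)] The boxes of $\mathcal R$ containing any one point of $\R^{2q+2}$ can be pierced by $H=LqrM$ points of $Z$. Indeed, they belong to at most $L$ blocks.
\end{enumerate}

\emph{Step 3: nesting.} Consider tuples $(v_1,\dots,v_H;u_1,\dots,u_H)$ with $v_j\in\{0,\dots,M^L\}^{2q+2}$ and $u_j\in Z$. Identify them with the points of an integer grid in $\R^{2q+3}$ as follows. For $i\le2q+2$, coordinate $i$ is the lexicographic rank of the string of $i$th coordinates of $v_1,\dots,v_H$. The last coordinate is the lexicographic rank of $(u_H,\dots,u_1)$, for any fixed order on $Z$.

A \emph{context} consists of an index $j\in[H]$ and points $z_i\in Z$ for $i\ne j$. A tuple \emph{matches} it if $v_i=z_i$ for $i<j$ and $u_i=z_i$ for $i>j$. For $R\in\mathcal R$, the matching tuples with $v_j\in R$ form a box of the grid. Let $Q$ consist of the $|Z|^H$ tuples with $v_j=u_j$ for all $j$. Each box just defined contains exactly $qr/2$ points of $Q$, so it is heavy for $\eps=qr/(2|Z|^H)$.

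Let $\mathcal N$ pierce these boxes. By rounding, we may assume that $\mathcal N$ lies on the grid. For each context, the components $v_j$ of the matching points of $\mathcal N$ pierce $\mathcal R$. Charge such a point $1$ if $v_j\in Z$, and $H$ otherwise. By (i) and (ii), each of the $H|Z|^{H-1}$ contexts charges at least $|Z|/16$.

A point matches at most one context for each $j$. It can be charged $H$ only at the first $j$ with $v_j\notin Z$, so its total charge is at most $2H$. Hence $|\mathcal N|\ge|Z|^H/32=qr/(64\eps)$. Finally, $q=\Omega(d)$ and $\log\log(1/\eps)\le\log(H\log|Z|)=O(r)$.
\end{proof}

\section{Piercing via planar slices}\label{sec:alg}

Fix $\delta\in(0,d]$, and put $k=d-2$ and $K=(1+1/\delta)^k$. We may assume $\delta\ge1/\log n$, since raising $\delta$ to this value does not increase $K$ and at most doubles $p^{1+\delta}$. Thus $K\le(2\log n)^d$. After replacing coordinates by ranks, we regard the boxes as subsets of the grid $\{0,\dots,2^L-1\}^d$, where $L=\lceil\log 2n\rceil$.

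The goal is a multiset $Q$ for which every input box is heavy with $\eps=\Omega(1/(Kp))$. Finding it requires points that lie in many boxes. We show that, at the loss of a factor $K$, such points can be found in a collection of planar instances of small total size.

\subsection{Reducing to the plane}

A \emph{slice} consists of a grid point $x\in\mathbb Z^k$ and a list of boxes whose projections to the first $k$ coordinates contain $x$. The list need not include all such boxes. Given weights on the boxes, the \emph{depth} of $z\in\mathbb Z^2$ in the slice is the weight of the listed boxes that contain $(x,z)$.

We classify parts of boxes by their successive branching factors. This idea comes from partitions of relations into nearly uniform parts \cite{ANSTV}. Using overlapping classes gives the factor $K$.

\begin{lemma}\label{lem:slices}
Let $S\subseteq\B$ consist of $m\ge1$ boxes. In time $m^{1+\delta}\log^{O(d^2)}n$ one can list a collection of slices with the following property. For all nonnegative weights on $S$ and every grid point $y$, some slice has a point whose depth is at least $1/K$ times the weight of the boxes of $S$ containing $y$.
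\end{lemma}

\begin{proof}
Every grid interval is a disjoint union of at most $2L$ dyadic intervals, and every grid coordinate lies in $L+1$ dyadic intervals. Partition each box into \emph{pieces} $I_1\times\dots\times I_k\times R$, where the $I_i$ are dyadic and $R$ is the projection of the box to the last two coordinates. There are $\mu\le m(2L)^k$ pieces, counted with multiplicity.

Let $N(I_1,\dots,I_i)$ count the pieces that begin with $I_1,\dots,I_i$, so that $N()=\mu$. The \emph{profile} of a piece is the vector $(a_1,\dots,a_{k+1})$ with
\[
a_i=\Bigl\lceil\log\frac{N(I_1,\dots,I_{i-1})}{N(I_1,\dots,I_i)}\Bigr\rceil\quad(i\le k),
\qquad a_{k+1}=\lceil\log N(I_1,\dots,I_k)\rceil .
\]
The logarithms telescope, so $\sum_ia_i\le A:=\lceil\log\mu\rceil+k$.

Put $A'=\lceil\delta A\rceil$, and let $\Sigma$ be the set of nonnegative integer vectors of length $k+1$ with sum $A+A'$. For $s\in\Sigma$, let $\Pi_s$ be the set of pieces whose profile is coordinatewise at most $s$. For a given piece, the fraction of $s\in\Sigma$ for which it lies in $\Pi_s$ is at least
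\begin{equation}\label{eq:fraction}
\binom{A'+k}{k}\Big/\binom{A+A'+k}{k}=\prod_{i=1}^k\frac{A'+i}{A+A'+i}\ge\frac1K .
\end{equation}

Fix $s$, and store the pieces of $\Pi_s$ in a trie keyed by $(I_1,\dots,I_k)$. A node at depth $i-1$ has at most $2^{s_i}$ children, because each child accounts for at least a $2^{-s_i}$ fraction of the count $N$ of that node. A leaf stores at most $2^{s_{k+1}}$ pieces. Say that a node $(I_1,\dots,I_i)$ \emph{contains} $x\in\mathbb Z^i$ if $x\in I_1\times\dots\times I_i$. At most $(L+1)^i$ nodes contain $x$.

Let $X_0$ consist of the empty tuple. Obtain $X_i$ by extending each $x\in X_{i-1}$ with the left endpoint of the last interval of each child of each node containing $x$. Then
\[
|X_i|\le(L+1)^{i-1}2^{s_i}|X_{i-1}|.
\]
For each $x\in X_k$, create a slice that lists the boxes having a piece in a leaf containing $x$. These lists have total length at most
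\[
(L+1)^{k(k+1)/2}\,2^{A+A'}\le m^{1+\delta}\log^{O(d^2)}n .
\]
The nodes containing a point are found by looking up the dyadic intervals that contain its coordinates, so the construction takes time of the same form. Doing this for all $s$ costs a further factor $|\Sigma|\le(A+A'+1)^k=\log^{O(d^2)}n$.

Now fix weights and a point $y$, and give each piece the weight of its box. Each box containing $y$ has exactly one piece containing $y$. By \eqref{eq:fraction}, for some $s$ the set $\Pi$ of those pieces that lie in $\Pi_s$ carries at least a $1/K$ fraction of their weight. We may assume that $\Pi\neq\emptyset$.

For $i\le k$, let $x_i$ be the largest left endpoint of the $i$th interval of a piece in $\Pi$. Since $x_i\le y_i$, it lies in the $i$th interval of every piece in $\Pi$. Induction on $i$, using the piece that attains $x_i$, gives $(x_1,\dots,x_i)\in X_i$. The slice of $(x_1,\dots,x_k)$ lists the boxes of all pieces in $\Pi$. So $(y_{d-1},y_d)$ has the required depth in it.
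\end{proof}

\subsection{Piercing most of the weight}

\begin{lemma}\label{lem:greedy}
Let $S\subseteq\B$ consist of $m$ boxes with positive weights of total $W$. In time $m^{1+\delta}\log^{O(d^2)}n$ one can find at most $\min(m,8Kp)$ grid points that pierce boxes of weight at least $3W/4$.
\end{lemma}

\begin{proof}
Compute the slices of Lemma~\ref{lem:slices}. All boxes start out \emph{live}, and depths count live boxes only. Make passes with thresholds $\theta=W,W/2,W/4,\dots$, and stop as soon as the live weight is at most $W/4$. A pass visits every slice. While the slice has a point of depth at least $\theta$, output the corresponding point of $\R^d$ and kill the listed boxes that contain it.

Within a slice, the boxes are rectangles. Sweep them from left to right, keeping the live rectangles that meet the sweep line in a segment tree. The tree reports a deepest point and the rectangles containing it, and we query it at every left edge. Depths never increase, so one sweep suffices. Each listed box is inserted and deleted at most once per pass, at polylogarithmic cost.

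After the pass with threshold $\theta$, all depths are below $\theta$. Hence during that pass they are all below $2\theta$. While the live weight exceeds $W/4$, some point of an optimal piercing set lies in live boxes of weight more than $W/(4p)$. Lemma~\ref{lem:slices} then gives $2\theta>W/(4Kp)$. So there are at most $1+\log(8Kp)$ passes, and every output point kills weight more than $W/(8Kp)$. It also kills at least one box.
\end{proof}

\subsection{Reweighting}

We apply Lemma~\ref{lem:greedy} to random samples inside a standard reweighting loop \cite{Cla,BG}. The sampling argument is a variant of the one used for the multi-round algorithm of \cite{AHRS}.

\begin{lemma}\label{lem:mwu}
Let $T=\lceil\log n\rceil$. In expected time $(n+p^{1+\delta})\log^{O(d^2)}n$ one can compute a multiset $Q$ of at most $5T\min(n,8Kp)$ points such that every box of $\B$ contains at least $T$ of them.
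\end{lemma}

\begin{proof}
Give every box weight $1$, and perform $5T$ rounds. In each round we find at most $\min(n,8Kp)$ points that pierce at least half of the current weight. We add them to $Q$ and halve the weight of each box they pierce. The final total weight is at most $n(3/4)^{5T}\le2^{-T}$. So every box is pierced in at least $T$ rounds.

To carry out a round, try $m=1,2,4,\dots$. Draw $m$ boxes independently, with probabilities proportional to their weights. Apply Lemma~\ref{lem:greedy} to the distinct sampled boxes, weighted by multiplicity. Use a range tree to test whether the resulting points pierce at least half of the weight of $\B$, and end the round if they do.

By Hoeffding's inequality, a fixed point set that pierces less than half of the weight pierces at least three quarters of the sample with probability at most $e^{-m/8}$. There are at most $(5n)^{8dKp}$ sets of at most $8Kp$ grid points. Thus an attempt with
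\[
m\ge m_0:=128\,dKp\ln(5n)
\]
fails with probability at most $e^{-m/16}\le2^{-d-2}$. An attempt takes time $(n+m^{1+\delta})\log^{O(d^2)}n$, and this bound grows by a factor of at most $2^{d+1}$ when $m$ doubles. The expected cost beyond $m_0$ is therefore dominated by a geometric series. Since $m_0^{1+\delta}\le p^{1+\delta}\log^{O(d^2)}n$, the lemma follows. The algorithm does not need to know $p$.
\end{proof}

Apply Theorem~\ref{thm:net} to $Q$ with $\eps=T/|Q|\ge1/(40Kp)$. This gives our main result.

\begin{theorem}\label{thm:main}
Let $\B$ be a set of $n$ boxes in $\R^d$ with piercing number $p$, where $d\ge2$. Let $0<\delta\le d$ and $K=(1+1/\delta)^{d-2}$. A piercing set of $\B$ of size
\[
O\bigl(Kp\cdot d\log d\cdot\log(d\log(2Kp))\bigr)
\]
can be computed by a Las Vegas algorithm in expected time $(n+p^{1+\delta})\log^{O(d^2)}n$.
\end{theorem}

\section{A lower bound for the trade-off}\label{sec:hard}

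We use the \emph{Satisfiability Hypothesis} of Stearns and Hunt \cite{SH} in its randomized form: for no $\eps>0$ can a bounded-error randomized algorithm decide the satisfiability of 3CNF formulas of length $\ell$ in time $2^{O(\ell^{1-\eps})}$. See \cite{MIT} for its role as a replacement for the recently refuted Exponential Time Hypothesis.

The following fact combines Dinur's PCP of nearly linear size \cite{Din} with the standard gap-preserving reductions, of linear size, to bounded-occurrence 3SAT and to 3-coloring \cite{PY,Pet,BOT}.

\begin{fact}\label{fact:pcp}
There are constants $\Delta,\eta>0$ and a polynomial-time reduction that maps a 3CNF formula of length $\ell$ to a graph $G$ with maximum degree at most $\Delta$ and $N=\ell\log^{O(1)}\ell$ vertices. If the formula is satisfiable, then $G$ is 3-colorable. Otherwise every 3-coloring of $G$ has at least $\eta N$ monochromatic edges.
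\end{fact}

A point will encode a proof that $G$ is 3-colorable, and a box will encode an accepting view of a verifier. Encoding constraints by boxes is familiar from \cite{Cha}, and grouping constraints into large bundles from \cite{CCK}. To obtain a small piercing set in the satisfiable case, every view must occur often among correct proofs. Following Feige and Kilian \cite{FK}, we arrange this by randomizing the proof.

\subsection{The construction}

Let $N$ be large, let $2\le D\le N^{1/8}$, and let $t\ge1$ be an integer with $2t\le D$. Orient the edges of $G$ arbitrarily. Partition them into \emph{bundles} $E_1,\dots,E_D$, with endpoint sets $V_1,\dots,V_D$, so that
\begin{equation}\label{eq:bundles}
|E_i|\le\Delta N/D,\qquad |V_i\cap V_j|\le2\Delta^2N/D^2\quad(i\ne j).
\end{equation}
A uniformly random partition works with probability $1-O(D^6/N)$, by Chebyshev's inequality. Indeed, $|E_i|$ and the number of adjacent pairs of edges in $E_i\times E_j$ have variance $O(N)$, and their means are at most half the respective bounds.

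\paragraph{Tables and tests.}
Put $q=\Delta+1$. A \emph{table} has $2q+1$ entries for each bundle $i$:
\[
X_i^1,\dots,X_i^q\in\F_3^{V_i},\qquad Y_i^1,\dots,Y_i^q\in\F_3^{E_i},\qquad W_i .
\]
The entry $W_i$ specifies, for each $e\in E_i$, a sign $s(e)\in\{\pm1\}$ and elements $\rho^1(e),\dots,\rho^q(e)\in\F_3$ with sum zero. Each bundle has $q+1$ \emph{tests}.

\begin{itemize}
\item For $a\in[q]$, test $(i,a)$ reads $X_i^a,Y_i^a,W_i$. It checks that every $e=(u,v)\in E_i$ satisfies
\begin{equation}\label{eq:test}
Y_i^a(e)=s(e)\bigl(X_i^a(u)-X_i^a(v)\bigr)+\rho^a(e).
\end{equation}
\item Test $(i,0)$ reads $Y_i^1,\dots,Y_i^q$. It checks that $\sum_aY_i^a(e)\ne0$ for every $e\in E_i$.
\end{itemize}

A \emph{type} is a sequence of $2t$ tests from distinct bundles. A \emph{view} of a type is an assignment to the entries read by its tests that satisfies two conditions: all its tests pass, and $X_i^a$ agrees with $X_j^a$ on $V_i\cap V_j$ whenever both are read. Let $M_\sigma\ge1$ be the number of views of type $\sigma$, and let $M=\max_\sigma M_\sigma$.

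\paragraph{The boxes.}
Use one coordinate for each table entry, numbering its possible values by consecutive integers, and add one padding coordinate. Thus $d=(2q+1)D+1$.

For each view of each type $\sigma$, create $\lceil M/M_\sigma\rceil$ boxes. They fix the entries that are read to their values in the view, allow all values for the other entries, and split the padding range $[0,1)$ into equal half-open intervals. Shortening these intervals slightly makes the boxes closed without changing which subfamilies intersect, so we may analyze the half-open boxes.

Each type has between $M$ and $2M$ boxes, and they are pairwise disjoint. A test reads $O(N/D)$ bits, and there are at most $((q+1)D)^{2t}$ types. So the number $n$ of boxes, and the time needed to list them, are at most $2^{O(tN/D)}$.

\subsection{Analysis}

\begin{lemma}\label{lem:yes}
If $G$ is 3-colorable, then $p=O(M\log n)$.
\end{lemma}

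\begin{proof}
Let $\chi$ be a proper coloring with colors in $\F_3$. Independently for each vertex $v$, choose uniformly random \emph{shares} $x^1(v),\dots,x^q(v)\in\F_3$ with sum $\chi(v)$. Let $X_i^a$ be the restriction of $x^a$ to $V_i$. Choose the $W_i$ independently and uniformly, and define the $Y_i^a$ by \eqref{eq:test}. Then
\[
\sum_aY_i^a(e)=s(e)(\chi(u)-\chi(v))\ne0,
\]
so the table restricts to a view of every type.

We claim that this view is uniformly distributed. A view of a given type is specified by free and independent choices of the shares that are read, the entries $W_i$ that are read, and, for each test $(i,0)$ of the type and each $e\in E_i$, a vector $(Y_i^a(e))_a$ with nonzero sum.

A vertex belongs to at most $\Delta=q-1$ of the sets $V_i$, and a type uses each bundle at most once. So at most $q-1$ shares of any vertex are read, and the shares that are read are independent and uniform. If the type contains $(i,0)$, then $W_i$ is not read. Conditioned on all shares and on the other $W_j$, the sum $s(e)(\chi(u)-\chi(v))$ is uniform in $\{\pm1\}$, and $(\rho^a(e))_a$ makes $(Y_i^a(e))_a$ uniform among the vectors with that sum. These vectors are independent for different edges. This proves the claim.

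Add a uniform padding coordinate. The resulting random point lies in each box with probability at least $1/(2M)$. Hence $O(M\log n)$ independent copies pierce all boxes with positive probability.
\end{proof}

\begin{lemma}\label{lem:no}
There is a constant $\gamma>0$ with the following property. If $t\le\gamma D$ and every 3-coloring of $G$ has at least $\eta N$ monochromatic edges, then $p\ge Me^{\gamma t}$.
\end{lemma}

\begin{proof}
After rounding, a piercing point determines a table. Fix a table. Call bundle $i$ \emph{good} if all its $q+1$ tests pass. Summing \eqref{eq:test} over $a$ shows that $\chi_i=\sum_aX_i^a$ then colors the edges of $E_i$ properly. Call an ordered pair of distinct bundles $(i,j)$ \emph{bad} if one of them is not good, or if $\chi_i$ and $\chi_j$ disagree on $V_i\cap V_j$.

Let $f$ be the number of bundles that are not good, and let $f'$ be the number of bad pairs of good bundles. Color each vertex according to some good bundle that contains it, or arbitrarily if there is none. A monochromatic edge either belongs to a bundle that is not good, or has an endpoint in $V_i\cap V_j$ for a bad pair of good bundles. By \eqref{eq:bundles},
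\[
\eta N\le f\,\Delta N/D+f'\cdot2\Delta^3N/D^2 .
\]
So $f\ge\eta D/(2\Delta)$ or $f'\ge\eta D^2/(4\Delta^3)$. In both cases there are at least $\eta'D^2$ bad pairs, where $\eta'=\eta/(4\Delta^3)$.

For a bad pair, at least one of the $(q+1)^2$ choices of one test from each bundle violates a condition in the definition of a view. Indeed, either some test fails, or $X_i^a$ and $X_j^a$ disagree for some $a$.

Expose a uniformly random type two tests at a time. If $t\le\eta'D/8$, then at each step at least $\eta'D^2-4tD\ge\eta'D^2/2$ bad pairs consist of unused bundles. So each step finds a violation with conditional probability at least $\gamma:=\eta'/(2(q+1)^2)$, and $\gamma\le\eta'/8$.

Thus a point pierces boxes of at most an $e^{-\gamma t}$ fraction of the types, and at most one box of each type. Every type has at least $M$ boxes, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:hard}
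Assume the randomized Satisfiability Hypothesis, and let $\alpha,\beta\ge0$ satisfy $\alpha+\beta<1$. No randomized algorithm, given $d$ and $n$ boxes in $\R^d$, computes a piercing set of size at most $2^{O(d^\beta)}p\log n$ in expected time $2^{\poly(d)}n^{O(d^\alpha)}$.
\end{theorem}

\begin{proof}
Suppose there is such an algorithm. Fix $\theta$ with $\beta<\theta<1-\alpha$. Given a formula, compute $G$ by Fact~\ref{fact:pcp}, and apply the construction with $D=\lfloor N^\mu\rfloor$ and $t=\lceil D^\theta\rceil$. Here $\mu\in(0,1/8]$ is a constant small enough that the factor $2^{\poly(d)}$ is $2^{O(\sqrt N)}$. For large $N$ we have $t\le\gamma D$ and $\log n=O(N)$.

If the formula is satisfiable, then by Lemma~\ref{lem:yes} the algorithm returns at most $2^{O(D^\beta)}N^2M$ points. For large $N$ this is less than $Me^{\gamma t}$. If the formula is unsatisfiable, then by Lemma~\ref{lem:no} it returns at least $Me^{\gamma t}$ points. So we decide satisfiability in expected time
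\[
2^{O(\sqrt N)}\cdot2^{O(D^\alpha tN/D)}=2^{O(\sqrt N+N^{1-\mu(1-\alpha-\theta)})}.
\]
Since $N=\ell\log^{O(1)}\ell$, this is $2^{O(\ell^{1-\eps})}$ for some $\eps>0$. Stopping the computation after three times this bound gives a bounded-error algorithm, contrary to the hypothesis.
\end{proof}

The theorem also covers running times with a factor $(\log n)^{\poly(d)}$, since such a factor is at most $2^{\poly(d)}n$. In particular, it applies to bounds of the form in Theorem~\ref{thm:main}.

\section{Conclusions}\label{sec:end}

For $0\le\alpha<1$, time $2^{\poly(d)}n^{O(d^\alpha)}$ suffices for ratio $2^{O(d^{1-\alpha})}\log\log p$, and under the randomized Satisfiability Hypothesis the exponent $1-\alpha$ cannot be lowered. Three questions remain open.

First, the lower bound lets $d$ grow with the input. It does not exclude a separate near-linear algorithm for each fixed $d$, or hidden constants larger than $2^{\poly(d)}$. Second, our bounds for weak $\eps$-nets differ by a factor of $\log d$. Third, for fixed $d\ge3$ we obtain a ratio of order $\log\log p$ in time $n\log^{O(d^2)}n$ whenever $p\le n^a$ for a constant $a<1$, but we do not know whether this is possible for all $p$.

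\end{document}
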